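\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\proof}{\noindent{\it Proof}. }
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\la}{\lambda}
\newcommand{\diag}{\operatorname{diag}}

\title{\bf Whittaker Functions over the Tropical Semifield\\ and\\ Bidiagonal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Gerasimov and Lebedev that the elementary $\mathfrak{gl}_{\ell+1}$-Whittaker function is a matrix element of a principal series representation of the tropical monoid $GL_{\ell+1}(\CR)$ and has an equivariant lift to the monoid. The proof rests on one relation between two bidiagonal matrices, whose entries encode the two families of Gelfand-Zetlin inequalities. The only results quoted are the Cauchy-Binet formula and the Gauss decomposition.
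\end{abstract}

\section{Introduction}

We give a direct proof of the main theorem of \cite{GL}. It concerns the elementary Whittaker function
\begin{equation}\label{Psi}
\Psi^{(0)}_\la(x)=\int_{\IR^{\ell(\ell+1)/2}}
e^{\imath\sum_{k=1}^{\ell+1}\la_k(s_k-s_{k-1})}
\prod_{1\le i\le k\le \ell}\Theta(T_{k,i}-T_{k+1,i+1})\,\Theta(T_{k+1,i}-T_{k,i})\,dT_{k,i}.
\end{equation}
Here $\la\in\IC^{\ell+1}$, $T_{\ell+1,i}=x_i\in\IR$, $s_k=\sum_{i=1}^kT_{k,i}$, $s_0=0$, and $\Theta$ is the indicator function of $[0,\infty]$. The integrand is supported on a Gelfand-Zetlin polytope, so the integral converges absolutely. Theorem 7.1 of \cite{GL} says that \eqref{Psi} is a matrix element between two Whittaker vectors for the monoid $GL_{\ell+1}(\CR)$, where $\CR=(\IR,\min,+)$. It also says that \eqref{Psi} lifts to a function equivariant under the two unipotent submonoids. This is the representation theory side of the elementary Langlands correspondence proposed there.

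The proof in \cite{GL} goes through the Archimedean theory. It starts from a realization of $\mathfrak{gl}_{\ell+1}$ by differential operators and from the solutions of the corresponding Whittaker equations, both obtained in \cite{GKLO}. It then passes to a monoid over a ring with nilpotents and takes a limit $\hbar\to\infty$. Another known route to the Whittaker vectors expresses them through minors and evaluates these minors in factorized coordinates; see \cite[Section 3.3]{GKLO} and \cite{GLO}. For the related computation of the Berenstein-Kazhdan decoration \cite{BK}, see \cite[Lemma 3.9]{BFPS} and \cite{La}.

In this note we use no differential operators, take no limit of integrals, and compute no minors in coordinates. The whole calculation is the observation that the two rows
\[
\big(1,\ t^{T_{k,i}-T_{k+1,i+1}}\big),\qquad \big(t^{T_{k+1,i}-T_{k,i}},\ 1\big)
\]
differ by diagonal rescalings. It gives a factorization $u\,g(x)=b\,w\,f$, where $w$ is the longest permutation. The three factors of the integrand in \eqref{Psi} are then the values of three characters on $b$, $u$ and $f$.

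The ingredients have a history. The matrix $u$ is the one used in \cite{GKLO}, where the second Whittaker vector is also obtained from the first by translation by $w$. Factorizations of this kind go back to Berenstein, Fomin and Zelevinsky \cite{BFZ}; see \cite[Proposition 2.3]{OC} for a version in Gelfand-Zetlin variables. They also underlie Rietsch's comparison of her mirror family with Givental's \cite{Ri}. Passing to $\CR$ through an ordered valued field is an idea of Lusztig \cite{Lu}. What we offer is a short inductive derivation of the factorization and the resulting self-contained proof of the theorem.

Three points in the formulation of \cite{GL} have to be made precise. The tropical limit of a positive matrix must retain its minors, since with the entries alone the theorem is false. One sign must be corrected. Finally, the lift cannot be given at every $g$ by the integral $\langle\psi_L,\pi_\la(g)\psi_R\rangle$, which may diverge. We construct the lift on the whole monoid and show that it is unique on the domain considered in \cite{GL}.

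The note is arranged as follows. Section 2 contains the definitions. In Section 3 we construct and evaluate the Whittaker vectors, and in Section 4 we deduce the theorem (Theorem \ref{main}). Section 5, which the proof does not use, treats the case $\ell=1$ and justifies the three points above.

\section{Tropical monoid and principal series}

Let $K$ be the field of quotients of finite sums $\sum_jc_jt^{\alpha_j}$ with $c_j,\alpha_j\in\IR$, ordered by the sign at small $t>0$. One may think of $t$ as $e^{-\hbar}$. Let $\nu(a)$ be the order of vanishing of $a\in K$ at $t=0$, with $\nu(0)=\infty$. Then
\begin{equation}\label{val}
\nu(aa')=\nu(a)+\nu(a'),\qquad\text{and}\qquad \nu(a+a')=\min(\nu(a),\nu(a'))\quad\text{if } a,a'\ge0 .
\end{equation}
Let $G\subset GL_{\ell+1}(K)$ be the set of matrices with all minors non-negative. Call two elements of $G$ equivalent if their corresponding minors have equal valuations. The Cauchy-Binet formula
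$\Delta_{I,J}(gg')=\sum_L\Delta_{I,L}(g)\Delta_{L,J}(g')$
shows that $G$ is a monoid. Together with \eqref{val}, it shows that the class of $gg'$ depends only on the classes of $g$ and $g'$.

\begin{de}\label{monoid}
The tropical monoid $GL_{\ell+1}(\CR)$ is the monoid of equivalence classes in $G$. Its submonoids $B_-(\CR)$, $N_-(\CR)$ and $N_+(\CR)$ consist of the classes of lower triangular, lower unitriangular and upper unitriangular elements respectively.
\end{de}

We denote a class and its representative by the same letter, and put $g(x)=\diag(t^{x_1},\dots,t^{x_{\ell+1}})$. For any invertible lower triangular $b$, upper unitriangular $n$ and lower unitriangular $f$ over $K$, set
\[
\chi_\la(b)=e^{\imath\sum_k\la_k\nu(b_{kk})},\qquad
\psi_0^+(n)=\prod_{k=1}^{\ell}\Theta(\nu(n_{k,k+1})),\qquad
\psi_0^-(f)=\prod_{k=1}^{\ell}\Theta(\nu(f_{k+1,k})).
\]
The function $\chi_\la$ is multiplicative. When unitriangular matrices are multiplied, the entries next to the diagonal are added. Since $\Theta(\min(\alpha,\beta))=\Theta(\alpha)\Theta(\beta)$, it follows that
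\begin{equation}\label{mult}
\text{$\psi_0^\pm$ are multiplicative on matrices whose entries next to the diagonal are non-negative.}
\end{equation}

\begin{de}
The principal series $\CV_\la$ is the space of functions $F:GL_{\ell+1}(\CR)\to\IC$ such that $F(bg)=\chi_\la(b)F(g)$ for $b\in B_-(\CR)$. The monoid acts by $(\pi_\la(g')F)(g)=F(gg')$.
\end{de}

To define the pairing, take a real array $T=(T_{k,i})_{1\le i\le k\le\ell+1}$. For $1\le k\le\ell$ let $A_k$ and $C_k$ be the bidiagonal matrices of size $k+1$ given by
\[
A_k=1+\sum_{i=1}^kt^{T_{k,i}-T_{k+1,i+1}}E_{i,i+1},\qquad
C_k=1+\sum_{i=1}^kt^{T_{k+1,i}-T_{k,i}}E_{i+1,i},
\]
where $E_{i,j}$ are the matrix units. Starting from $u_1=f_1=(1)$, put
\begin{equation}\label{uf}
u_{k+1}=\begin{pmatrix}u_k&0\\0&1\end{pmatrix}A_k,\qquad
f_{k+1}=\begin{pmatrix}1&0\\0&f_k\end{pmatrix}C_k,\qquad
u(T)=u_{\ell+1},\qquad f(T)=f_{\ell+1}.
\end{equation}
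Each minor of a bidiagonal matrix is a product of its entries, so $u(T)$ and $f(T)$ lie in $G$. The matrices $u(\tau)$, for arrays $\tau$ with $\tau_{\ell+1,i}=0$, form the factorized chart used in \cite{GKLO}, \cite{GL}. The pairing is the integral over this chart,
\begin{equation}\label{pair}
\langle F_1,F_2\rangle=\int_{\IR^{\ell(\ell+1)/2}}\overline{F_1(u(\tau))}\,F_2(u(\tau))\prod_{1\le i\le k\le\ell}d\tau_{k,i},
\end{equation}
and is defined whenever it converges absolutely.

\section{Whittaker vectors}

Let $w_k$ be the $k\times k$ matrix with units on the antidiagonal and zeros elsewhere, and let $w=w_{\ell+1}$. A Gauss decomposition of a matrix is a factorization $fhn$ with $f$ lower unitriangular, $h$ invertible diagonal and $n$ upper unitriangular.

\begin{lem}\label{gauss}
Let $g\in G$, and let $\tilde g$ be either $g$ or $gw$. The class of $g$ determines whether $\tilde g$ has a Gauss decomposition $fhn$. If it has one, the class determines the valuations of $h_{kk}$, $n_{k,k+1}$ and $f_{k+1,k}$, and moreover $n_{k,k+1}\ge0$ and $f_{k+1,k}\ge0$.
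\end{lem}

\proof We use the standard description of the Gauss decomposition \cite[Chapter II, \S4]{Ga}. It exists if and only if all leading principal minors $\Delta_k$ of $\tilde g$ are non-zero. It is then unique, and
\[
h_{kk}=\Delta_k/\Delta_{k-1},\qquad n_{k,k+1}=\Delta'_k/\Delta_k,\qquad f_{k+1,k}=\Delta''_k/\Delta_k .
\]
Here $\Delta_0=1$, and $\Delta'_k$ (respectively $\Delta''_k$) is obtained from $\Delta_k$ by taking column (respectively row) $k+1$ in place of $k$. The $k\times k$ minors of $\tilde g$ are those of $g$, up to order and a common sign. The lemma follows. $\Box$

\medskip
Define a function $\phi$ on $GL_{\ell+1}(K)$ by
\[
\phi(bn)=\chi_\la(b)\,\psi_0^+(n)
\]
for $b$ lower triangular and $n$ upper unitriangular, and by $\phi=0$ on matrices not of this form. For $g\in G$ put
\[
\psi_+(g)=\phi(g),\qquad \psi_-(g)=\phi(gw).
\]

\begin{prop}\label{whit}
The functions $\psi_\pm$ belong to $\CV_\la$ and are Whittaker vectors:
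\[
\pi_\la(n)\psi_+=\psi_0^+(n)\,\psi_+,\qquad \pi_\la(f)\psi_-=\psi_0^-(f)\,\psi_-,\qquad n\in N_+(\CR),\quad f\in N_-(\CR).
\]
\end{prop}

\proof By Lemma \ref{gauss}, $\psi_\pm(g)$ depend only on the class of $g$. Let $\tilde g$ be $g$ or $gw$, let $b$ be invertible lower triangular, and let $n$ be upper unitriangular with all $n_{k,k+1}\ge0$. The matrix $b\tilde gn$ has a Gauss decomposition if and only if $\tilde g$ does. If $\tilde g=f'h'n'$, then $b\tilde gn=(bf'h')(n'n)$. Hence Lemma \ref{gauss} and \eqref{mult} give
\[
\phi(b\tilde gn)=\chi_\la(b)\,\phi(\tilde g)\,\psi_0^+(n).
\]
For $\tilde g=g$ this proves both claims about $\psi_+$. For $\psi_-$ take $\tilde g=gw$ and $n=wfw$; then $b\tilde gn=bgfw$ and $\psi_0^+(n)=\psi_0^-(f)$. $\Box$

\medskip
The next statement is the only computation we need.

\begin{prop}\label{fact}
For every array $T$ with $T_{\ell+1,i}=x_i$,
\[
u(T)\,g(x)=b\,w\,f(T),
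\]
where $b$ is lower triangular with diagonal entries $b_{kk}=\pm t^{s_k-s_{k-1}}$.
\end{prop}

\proof Put $D_k=\diag(t^{T_{k,1}},\dots,t^{T_{k,k}})$. Let $A'_k$ be $A_k$ without its last row, and let $C'_k$ be $C_k$ without its first row. Then
\begin{equation}\label{key}
A'_kD_{k+1}=D_kC'_k,
\end{equation}
because on both sides row $i$ has $t^{T_{k+1,i}}$ in column $i$, $t^{T_{k,i}}$ in column $i+1$, and zeros elsewhere.

Define $b_k\in GL_k(K)$ by $u_kD_k=b_kw_kf_k$, so that $b_1=(t^{s_1})$ and $\det b_k=\pm t^{s_k}$. By \eqref{uf} and \eqref{key}, the first $k$ rows of $u_{k+1}D_{k+1}$ form the matrix
\[
u_kA'_kD_{k+1}=u_kD_kC'_k=b_k\,(w_kf_kC'_k).
\]
By \eqref{uf} again, $w_kf_kC'_k$ consists of the first $k$ rows of $w_{k+1}f_{k+1}$. Therefore
\[
b_{k+1}=\begin{pmatrix}b_k&0\\ *&\det b_{k+1}/\det b_k\end{pmatrix}.
\]
By induction, $b=b_{\ell+1}$ has the required form. $\Box$

\begin{cor}\label{values}
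For every array $T$ with $T_{\ell+1,i}=x_i$,
\begin{align*}
\psi_+(u(T))&=\prod_{1\le i\le k\le\ell}\Theta(T_{k,i}-T_{k+1,i+1}),\\
\psi_-(u(T)g(x))&=e^{\imath\sum_{k=1}^{\ell+1}\la_k(s_k-s_{k-1})}\prod_{1\le i\le k\le\ell}\Theta(T_{k+1,i}-T_{k,i}).
\end{align*}
\end{cor}

\proof We have $\psi_+(u(T))=\psi_0^+(u(T))$. By Proposition \ref{fact},
\[
\psi_-(u(T)g(x))=\phi\big(b\cdot wf(T)w\big)=\chi_\la(b)\,\psi_0^-(f(T)).
\]
Now apply \eqref{mult} to the bidiagonal factors in \eqref{uf}. $\Box$

\medskip
For $x=0$ these are the formulas of \cite[Proposition 7.3]{GL}, so $\psi_\pm$ are the Whittaker vectors of that paper.

\section{Matrix element and its lift to the monoid}

Let $N_-(\CR_+)\subset N_-(\CR)$ be the submonoid generated by the elements $1+t^\beta E_{j+1,j}$ with $\beta\ge0$. In \cite{GL} the lift is asserted on the set ${}^{nil}GL_{\ell+1}(\CR)$ of products $fg(x)n$ with $f\in N_-(\CR_+)$ and $n\in N_+(\CR)$. No restriction on $f$ is needed below.

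\begin{te}\label{main}
Put $\psi_L=\psi_+$ and $\psi_R=\psi_-$.

\noindent (i) For all $\la\in\IC^{\ell+1}$ and $x\in\IR^{\ell+1}$,
\[
\Psi^{(0)}_\la(x)=\langle\psi_L,\pi_\la(g(x))\,\psi_R\rangle .
\]
(ii) There is a function $W_\la$ on $GL_{\ell+1}(\CR)$ such that $W_\la(g(x))=\Psi^{(0)}_\la(x)$ and
\begin{equation}\label{equiv}
W_\la(fgn)=\psi_0^+(n)\,\psi_0^-(f)\,W_\la(g),\qquad g\in GL_{\ell+1}(\CR),\quad n\in N_+(\CR),\quad f\in N_-(\CR).
\end{equation}
These conditions determine it on all products $fg(x)n$, in particular on ${}^{nil}GL_{\ell+1}(\CR)$, where
\begin{equation}\label{lift}
W_\la(fg(x)n)=\langle\pi_\la(n)\psi_L,\,\pi_\la(g(x)f)\,\psi_R\rangle .
\end{equation}
\end{te}

\proof (i) In \eqref{pair} make the translation $T_{k,i}=\tau_{k,i}+x_{\ell+1-k+i}$. Then $T_{\ell+1,i}=x_i$. The differences $T_{k,i}-T_{k+1,i+1}$ are unchanged, so $u(T)=u(\tau)$. The integrand becomes $\overline{\psi_+(u(T))}\,\psi_-(u(T)g(x))$, which by Corollary \ref{values} is the integrand of \eqref{Psi}.

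(ii) If $g\in G$ has a Gauss decomposition $f'h'n'$, set
\[
W_\la(g)=\psi_0^-(f')\,\Psi^{(0)}_\la\big(\nu(h'_{11}),\dots,\nu(h'_{\ell+1,\ell+1})\big)\,\psi_0^+(n').
\]
Otherwise set $W_\la(g)=0$. By Lemma \ref{gauss} this depends only on the class of $g$, and clearly $W_\la(g(x))=\Psi^{(0)}_\la(x)$. The matrix $fgn$ has a Gauss decomposition exactly when $g$ does, namely $(ff')h'(n'n)$. So \eqref{equiv} follows from Lemma \ref{gauss} and \eqref{mult}. Any lift takes the value $\psi_0^+(n)\psi_0^-(f)\Psi^{(0)}_\la(x)$ at $fg(x)n$. By Proposition \ref{whit} and part (i), this value is the right hand side of \eqref{lift}. $\Box$

\section{The case $\ell=1$ and remarks on the formulation}

\begin{ex}\rm
For $\ell=1$ write $u(\tau)=1+t^\tau E_{1,2}$, $y(\beta)=1+t^\beta E_{2,1}$ and $F(\tau)=F(u(\tau))$. The Gauss decomposition gives
\begin{align*}
(\pi_\la(u(\alpha))F)(\tau)&=F(\min(\tau,\alpha)),\\
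(\pi_\la(g(x))F)(\tau)&=e^{\imath(\la_1x_1+\la_2x_2)}F(\tau+x_2-x_1),\\
(\pi_\la(y(\beta))F)(\tau)&=e^{\imath(\la_1-\la_2)\min(0,\tau+\beta)}F(\max(\tau,-\beta)).
\end{align*}
After the change $\la\to-\la$, this is the action in \cite[Example 7.1]{GL}. The Whittaker vectors are $\psi_+(\tau)=\Theta(\tau)$ and $\psi_-(\tau)=e^{\imath(\la_1-\la_2)\tau}\Theta(-\tau)$. The matrix element equals $\int_{x_2}^{x_1}e^{\imath(\la_1T+\la_2(x_1+x_2-T))}dT$ for $x_1\ge x_2$ and vanishes otherwise.
\end{ex}

\begin{rem}\rm
In \cite{GL} the tropical monoid is introduced as the limit of the monoid of positive matrices, and is then identified with the monoid of matrices over $\CR$. Definition \ref{monoid} follows the first description, because the second loses the induced representation. Indeed, let
\[
b=\begin{pmatrix}1&0\\1&t^s\end{pmatrix},\qquad\text{so that}\qquad
b\,u(\tau)=\begin{pmatrix}1&t^\tau\\1&t^\tau+t^s\end{pmatrix}.
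\]
The valuations of the entries of $b\,u(\tau)$ are the same for all $s\ge\tau$, whereas $F(b\,u(\tau))=e^{\imath\la_2s}F(\tau)$. If $F$ depends only on these valuations and $\la_2\neq0$, then $F(\tau)=0$ for all $\tau$. Every pairing would then vanish.
\end{rem}

\begin{rem}\rm
The inducing character is written in \cite{GL} with $-\imath$ in the exponent. The Whittaker vector in Proposition 7.3 of that paper requires $+\imath$, and we use this sign. The other choice gives $\Psi^{(0)}_{-\la}$ in part (i). The index ranges in \eqref{Psi} are those of \cite[Proposition 3.3]{GL}, to which Theorem 7.1 there refers.
\end{rem}

\begin{rem}\rm
In \eqref{lift} each unipotent factor acts on its own Whittaker vector. One cannot replace this expression by $M(g)=\langle\psi_L,\pi_\la(g)\psi_R\rangle$ on all of ${}^{nil}GL_{\ell+1}(\CR)$. For $\ell=1$ and $g=u(\alpha)$ with $\alpha<0$, the integrand of $M(g)$ is a non-zero constant on $\tau\ge0$, so the integral diverges. Exchanging the two vectors, as in \cite[Example 7.3]{GL}, does not help. For real $\la$ and $g=y(\beta)g(x)$ with $0\le\beta\le x_2-x_1$, the integrand is then a non-zero constant on $\tau\le-\beta$.

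The left relation alone does hold for $M$ in every rank: $M(fg)=M(g)$ for $f\in N_-(\CR_+)$ whenever $M(g)$ is defined. To see this, suppose $\psi_L(u(\tau))\ne0$. Then $u(\tau)$ is a product of matrices $1+t^\alpha E_{i,i+1}$ with $\alpha\ge0$. Such a matrix commutes in $GL_{\ell+1}(\CR)$ with $1+t^\beta E_{j+1,j}$ for $\beta\ge0$. For $i\neq j$ they commute already over $K$, and for $i=j$ the two products are equivalent because $\nu(1+t^{\alpha+\beta})=0$. Hence $F(u(\tau)f)=F(fu(\tau))=F(u(\tau))$ for every $F\in\CV_\la$. Taking $F=\pi_\la(g)\psi_R$, we see that $M(fg)$ and $M(g)$ have the same integrand. In particular $W_\la(fg(x))=M(fg(x))$ for $f\in N_-(\CR_+)$.
\end{rem}

\end{document}
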